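\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}      \newtheorem{theo}{Theorem}[section]
                          \newtheorem{pro}[theo]{Proposition}
                          \newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition} \newtheorem{exa}{Example}[section]
\theoremstyle{remark}     \newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\bbz{\mathbb{Z}}
\newcommand\real{\mathbb{R}}
\newcommand\hphi{\hat\phi}
\newcommand\phin{\phi^{(n)}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{A short proof of the generalized Gaussian bounds\\
for convolution powers on $\mathbb Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis and Saloff-Coste proved generalized Gaussian upper bounds and near
diagonal lower bounds for the convolution powers of a finitely supported
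complex function on $\mathbb Z$. This note proves both in about a page of
calculus. The upper bound rests on an estimate for the Fourier transform at
complex frequencies. Instead of expanding a logarithm near the origin and
treating the other frequencies separately, we get this estimate from the real
axis by one application of the mean value inequality. The bounds for finite
differences follow in the same way. Three points in the original statements
are corrected.
\end{abstract}

\section{Introduction}\label{sec-int}

How much of the Gaussian behavior of a random walk survives when the steps are
given complex weights? For a finitely supported $\phi:\bbz\to\mathbb C$, write
$$
\phi^{(1)}=\phi,\qquad \phi^{(n+1)}(x)=\sum_y\phin(y)\phi(x-y),\qquad
\hphi(\theta)=\sum_x\phi(x)e^{ix\theta}.
$$
When $\phi$ is a centered aperiodic probability measure, $\phin$ has height of
order $n^{-1/2}$, width of order $n^{1/2}$, and Gaussian tails. Other scales
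occur once $\phi$ may change sign. For instance,
\begin{equation}\label{ex0}
\phi(0)=\tfrac58,\qquad \phi(\pm1)=\tfrac14,\qquad \phi(\pm2)=-\tfrac1{16}
\qquad(\phi=0\text{ elsewhere})
\end{equation}
has $\hphi(\theta)=1-\sin^4(\theta/2)$, and its powers have height $n^{-1/4}$
and width $n^{1/4}$. The general picture is given by the following theorem of
Diaconis and Saloff-Coste \cite{DSC}.

\begin{theo}\label{main}
Suppose that $\phi:\bbz\to\mathbb C$ has finite support, that $\hphi(0)=1$,
and that
\begin{equation}\label{H1}
|\hphi(\theta)|<1\qquad\text{for }0<|\theta|\le\pi.
\end{equation}
Suppose also that, for some $\alpha\in\real$, some even integer $\nu\ge2$ and
some $\gamma\in\mathbb C$ with $\Re\gamma>0$,
\begin{equation}\label{H2}
\hphi(\theta)=e^{i\alpha\theta-\gamma\theta^\nu(1+o(1))}
\qquad\text{as }\theta\to0.
\end{equation}
\begin{enumerate}
\item[\rm(a)] For suitable $C,c>0$, every $n\ge1$ and every $x\in\bbz$,
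\begin{equation}\label{upper}
|\phin(x)|\le\frac{C}{n^{1/\nu}}
\exp\left(-c\left(\frac{|x-\alpha n|}{n^{1/\nu}}\right)^{\nu/(\nu-1)}\right).
\end{equation}
\item[\rm(b)] For suitable $c_1,c_2>0$ and $n_0$, whenever $n\ge n_0$ and
$|x-\alpha n|\le c_1n^{1/\nu}$,
$$
\Re\phin(x)\ge c_2n^{-1/\nu}.
$$
If $\Im\gamma\ne0$, then in the same range $|\Im\phin(x)|\ge c_2n^{-1/\nu}$,
and $\Im\phin(x)$ and $\Im\gamma$ have opposite signs. If $\Im\gamma=0$, then
$\sup_x|\Im\phin(x)|=o(n^{-1/\nu})$.
\end{enumerate}
\end{theo}

The case $\alpha=0$ is Theorem 1.1 of \cite{DSC}, and part (a) with a drift is
their Theorem 3.1. Our statement of (b) differs from the arXiv text of
\cite{DSC} in two respects. That text omits the restriction $n\ge n_0$, and it
asserts that the two imaginary parts have the same sign. The examples in
Section \ref{sec-exa} show that both changes are forced.

Summing \eqref{upper} over $x$ gives the stability property studied by
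Thom\'ee \cite{Thomee}.

\begin{cor}\label{stab}
If $\phi$ is as in Theorem {\rm\ref{main}}, then
$\sup_n\sum_x|\phin(x)|<\infty$.
\end{cor}

The purpose of this note is to prove Theorem \ref{main} as simply as possible.
Like Randles and Saloff-Coste \cite{RSC17}, we integrate along a horizontal
line of complex frequencies $z=u+iv$. The work then lies in bounding
$P(z)=e^{-i\alpha z}\hphi(z)$ off the real axis. Earlier arguments start from
the expansion of $\log\hphi$, which is only available near $0$. Here we compare
$P(u+iv)$ directly with $P(u)$. On the real axis, $|P|$ lies below $1$ by a
multiple of $u^\nu$. Since $P'$ vanishes to order $\nu-1$ at the origin, moving
to height $v$ costs at most a multiple of $|v||z|^{\nu-1}$. These two facts
hold over the whole period at once, and they are all that is needed.

Section \ref{sec-llt} sets up the inversion formula, proves part (b) and gives
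the examples. Section \ref{sec-bounds} proves part (a), and then the version
with finite differences and a maximum at an arbitrary frequency. No result from
the literature is used in these two sections. Section \ref{sec-hist} compares
the argument with earlier ones and says what is borrowed from them.

\section{The local limit theorem of Schoenberg and Greville}\label{sec-llt}

Schoenberg \cite{Scho} and Greville \cite{Grev} found the limiting shape of
$\phin$ for real $\phi$. The complex case with a drift is contained in
\cite[Theorem 2.3]{DSC}. We need only the case of a single maximum, where
dominated convergence suffices.

\subsection{An inversion formula}\label{sec-inv}

Let $\phi$ be as in Theorem \ref{main}, and set
$$
P(z)=e^{-i\alpha z}\hphi(z)=\sum_x\phi(x)e^{i(x-\alpha)z},
\qquad z=u+iv\in\mathbb C.
$$
This finite sum of exponentials has an everywhere convergent power series.
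Hypothesis \eqref{H2} identifies its first terms:
\begin{equation}\label{taylor}
P(z)=1-\gamma z^\nu+O(|z|^{\nu+1})\qquad\text{as }z\to0.
\end{equation}
The function $(1-|P(u)|)/u^\nu$ is continuous and positive for $0<|u|\le\pi$ by
\eqref{H1}, and it tends to $\Re\gamma>0$ at $0$ by \eqref{taylor}. So there
is $a>0$ with
\begin{equation}\label{axis}
|P(u)|\le1-2au^\nu\qquad\text{for }|u|\le\pi.
\end{equation}
Next, $e^{-i(x-\alpha n)z}P(z)^n=\sum_y\phin(y)e^{i(y-x)z}$. Fix any real $v$
and integrate in $u$ over a period. Only the term $y=x$ remains, so
\begin{equation}\label{inv}
\phin(x)=\frac1{2\pi}\int_{-\pi}^{\pi}
e^{-i(x-\alpha n)(u+iv)}P(u+iv)^n\,du.
\end{equation}
The two parts of Theorem \ref{main} come from two choices of $v$ in this
formula.

\subsection{The lower bounds}\label{sec-low}

\begin{proof}[Proof of Theorem {\rm\ref{main}(b)}]
Put $N=n^{1/\nu}$ and
$H(y)=\frac1{2\pi}\int_\real e^{-iyt-\gamma t^\nu}\,dt$. Taking $v=0$ and
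$u=t/N$ in \eqref{inv}, we find
\begin{equation}\label{llt}
\sup_x\left|N\phin(x)-H\Big(\frac{x-\alpha n}{N}\Big)\right|
\le\frac1{2\pi}\int_\real
\left|\mathbf 1_{\{|t|\le\pi N\}}P(t/N)^n-e^{-\gamma t^\nu}\right|dt
\longrightarrow0.
\end{equation}
Indeed, the integrand tends to $0$ pointwise by \eqref{taylor}, and it is at
most $e^{-2at^\nu}+e^{-(\Re\gamma)t^\nu}$ by \eqref{axis}.

The function $H$ is continuous and, with the principal branch of the power,
\begin{equation}\label{H0}
H(0)=\pi^{-1}\Gamma(1+1/\nu)\,\gamma^{-1/\nu}.
\end{equation}
This is a change of variable when $\gamma>0$, and both sides are analytic in
the half-plane $\Re\gamma>0$. Thus $\arg H(0)=-(\arg\gamma)/\nu$. It follows
that $\Re H(0)>0$ and that $\Im H(0)$ has the sign of $-\Im\gamma$. By
\eqref{llt} and continuity, $N\phin(x)$ is as close to $H(0)$ as we please once
$n$ is large and $|x-\alpha n|/N$ is small. This gives both lower bounds and
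the sign. If $\gamma$ is real, then $H$ is real because $e^{-\gamma t^\nu}$ is
real and even, and the last assertion follows from \eqref{llt}.
\end{proof}

\subsection{Examples}\label{sec-exa}

\begin{exa}[Small $n$ must be excluded]
Let $\phi$ be the uniform probability on $\{\pm1,\pm2\}$. Then
$\hphi(\theta)=\frac12(\cos\theta+\cos2\theta)$ satisfies \eqref{H1} and
\eqref{H2} with $\alpha=0$, $\nu=2$ and $\gamma=5/4$. Since $\phi(0)=0$, the
lower bound fails at $n=1$, $x=0$, whatever $c_1,c_2>0$ are.
\end{exa}

\begin{exa}[The signs are opposite]
Let $\gamma=(1+i)/8$, and let $\phi(\pm1)=\gamma$, $\phi(0)=1-2\gamma$, with
$\phi=0$ elsewhere. Writing $s=2-2\cos\theta\in[0,4]$, we have
$\hphi=1-\gamma s$ and $|\hphi|^2=1-s/4+s^2/32$. Hence \eqref{H1} holds, and
\eqref{H2} holds with $\alpha=0$, $\nu=2$ and this $\gamma$. By \eqref{llt} and
\eqref{H0}, $\sqrt n\,\phin(0)$ tends to $(4\pi\gamma)^{-1/2}$, whose argument
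is $-\pi/8$. So $\Im\phin(0)<0<\Im\gamma$ for all large $n$.
\end{exa}

\section{Upper bounds from the mean value inequality}\label{sec-bounds}

\subsection{The generalized Gaussian bound}\label{sec-up}

Fix $K\ge1$ such that $|x-\alpha|\le K$ on the support of $\phi$. Then
$\phin(x)=0$ unless $|x-\alpha n|\le Kn$. Because of this, we only have to
control $P$ on a compact rectangle.

\begin{pro}\label{key}
With $a$ as in \eqref{axis}, there is $b\ge1$ such that
$$
|P(u+iv)|\le e^{-au^\nu+bv^\nu}\qquad\text{for }|u|\le\pi,\ |v|\le K.
$$
\end{pro}

\begin{proof}
By \eqref{taylor}, the power series of $P'$ starts with the term in
$z^{\nu-1}$, so $P'(z)/z^{\nu-1}$ is bounded on the rectangle. Choose $B\ge a$
such that $|P'(u+iv)|\le B\max(|u|,|v|)^{\nu-1}$ there. The mean value
inequality on the segment from $u$ to $u+iv$, together with \eqref{axis}, gives
\begin{equation}\label{mvi}
|P(u+iv)|\le 1-2au^\nu+B|v|\max(|u|,|v|)^{\nu-1}.
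\end{equation}
If $B|v|\le a|u|$, the last term is at most $au^\nu$. Otherwise
$\max(|u|,|v|)\le B|v|/a$, and the last term is at most $B^\nu a^{1-\nu}v^\nu$.
Take $b=\max(1,B^\nu a^{1-\nu})$ and use $1+t\le e^t$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(a)}]
We may assume that $|x-\alpha n|\le Kn$. As $\nu-1$ is odd, there is a real
number $w$ with $nw^{\nu-1}=x-\alpha n$. It satisfies
\begin{equation}\label{w}
|w|\le K,\qquad
nw^\nu=\left(\frac{|x-\alpha n|}{n^{1/\nu}}\right)^{\nu/(\nu-1)}.
\end{equation}
Take $v=-w/(2b)$ in \eqref{inv} and apply Proposition \ref{key}. Since
$(2b)^\nu\ge4b^2$,
$$
|\phin(x)|\le
\exp\left(-\frac{nw^\nu}{2b}+\frac{b\,nw^\nu}{(2b)^\nu}\right)
\frac1{2\pi}\int_\real e^{-anu^\nu}du
\le\frac{\Gamma(1+1/\nu)}{\pi(an)^{1/\nu}}\exp\left(-\frac{nw^\nu}{4b}\right).
$$
By \eqref{w}, this is \eqref{upper} with $c=1/(4b)$.
\end{proof}

The proof of Theorem \ref{main} is now complete. For Corollary \ref{stab},
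compare a sum with an integral: uniformly in $s\in\real$ and $N\ge1$,
\begin{equation}\label{sum}
\sum_{x\in\bbz}e^{-c(|x-s|/N)^{\nu/(\nu-1)}}
\le2+2N\int_0^\infty e^{-ct^{\nu/(\nu-1)}}dt=O(N).
\end{equation}

\subsection{Finite differences and a maximum away from the origin}

Write $\partial_yf(x)=f(x+y)-f(x)$. The next result corresponds to Theorems 3.3
and 3.4 of \cite{DSC}, the most general form of their bound.

\begin{theo}\label{general}
Suppose that $\phi:\bbz\to\mathbb C$ has finite support, that
$|\hphi(\theta_0)|=1$ for some $\theta_0\in(-\pi,\pi]$, and that $|\hphi|<1$ on
the rest of this interval. Suppose that
$\hphi(\theta_0+\theta)/\hphi(\theta_0)$ has an expansion of the form
\eqref{H2}. Set
$$
f_n(x)=\hphi(\theta_0)^{-n}e^{ix\theta_0}\phin(x).
$$
Then Theorem {\rm\ref{main}(b)} holds with $f_n$ in place of $\phin$. Moreover,
there is $c>0$ and, for each integer $m\ge0$ and each $A>0$, a constant
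$C_{m,A}$ such that
\begin{equation}\label{diff}
|\partial_{y_1}\cdots\partial_{y_m}f_n(x)|\le
\frac{C_{m,A}\,|y_1\cdots y_m|}{n^{(m+1)/\nu}}
\exp\left(-c\left(\frac{|x-\alpha n|}{n^{1/\nu}}\right)^{\nu/(\nu-1)}\right)
\end{equation}
for all $n\ge1$, all $x\in\bbz$ and all integers $y_j$ with
$|y_j|\le An^{1/\nu}$. For the same $n$ and $y_j$, the sum over $x$ of the
left-hand side is at most $C'_{m,A}|y_1\cdots y_m|\,n^{-m/\nu}$.
\end{theo}

\begin{proof}
The function $f_n$ is the $n$-th convolution power of $f_1$, and
$\hat f_1(\theta)=\hphi(\theta_0+\theta)/\hphi(\theta_0)$. So we may assume
that $\phi$ is as in Theorem \ref{main} and that $f_n=\phin$. The first
assertion is then already proved.

Let $N=n^{1/\nu}$. Applying $\partial_{y_1}\cdots\partial_{y_m}$ to \eqref{inv}
multiplies the integrand by $\prod_j(e^{-iy_jz}-1)$, where $z=u+iv$. From
$|e^\zeta-1|\le|\zeta|e^{|\zeta|}$ and $N|z|\le e^{N|z|}$ we get
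$$
\prod_{j=1}^m|e^{-iy_jz}-1|
\le\frac{|y_1\cdots y_m|}{N^m}\,e^{m(A+1)(N|u|+N|v|)}
\le\frac{D\,|y_1\cdots y_m|}{N^m}\,e^{anu^\nu/2+bnv^\nu}.
$$
Here $D$ depends only on $m$, $A$ and $\phi$, because $m(A+1)t-\delta t^\nu$ is
bounded above for each $\delta>0$. We can therefore repeat the proof of Theorem
\ref{main}(a) with $a/2$ and $2b$ in place of $a$ and $b$. If
$|x-\alpha n|\le2Kn$, then $|w|\le2K$ and the choice $v=-w/(4b)$ is allowed in
Proposition \ref{key}. It yields \eqref{diff} with $c=1/(8b)$.

The left-hand side of \eqref{diff} vanishes when $|x-\alpha n|>Kn+mAN$, and
$mAN\le Kn$ for all large $n$. So only finitely many tuples
$(n,x,y_1,\dots,y_m)$ with a nonzero left-hand side remain. In each of them
every $y_j$ is nonzero, and they are covered by increasing $C_{m,A}$. The last
assertion follows from \eqref{sum}.
\end{proof}

\begin{rem}
In \cite{DSC}, the constant in \eqref{diff} is written $C^m$, with $A$, $C$ and
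$c$ independent of $m$. This uniformity cannot hold. Fix $n$ with
$An^{1/\nu}\ge1$, and let $x_0$ be the smallest point in the support of $f_n$.
Then $\partial_1^mf_n(x_0-m)=f_n(x_0)\ne0$ for every $m$. The proposed bound at
this point is at most $C^m\exp(-c'm^{\nu/(\nu-1)})$ for some $c'>0$ and all
large $m$, and this tends to $0$.
\end{rem}

\section{History and comparison of proofs}\label{sec-hist}

\subsection{Earlier work}

Convolution powers of signed functions were first studied as iterated smoothing
formulas \cite{Scho,Grev} and as finite difference schemes \cite{Thomee}.
Section 5 of \cite{DSC} describes these applications.

The original proof of \eqref{upper} in \cite{DSC} begins with the inequality of
Proposition \ref{key}, stated on a whole vertical strip and justified region by
region. It then integrates by parts an arbitrary number of times, which takes
some care because $P$ need not be periodic. The resulting derivatives are
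bounded by Cauchy's formula in two regimes, and the number of integrations is
optimized.

Randles and Saloff-Coste \cite{RSC17}, working on $\bbz^d$, replaced the
integrations by parts with a single shift of the contour, optimized through a
Legendre--Fenchel transform. Restricted to $d=1$, theirs is the simplest earlier
proof that we know, and it is the closest to ours.

Coulombel and Faye \cite{CF22} treated several maxima with different drifts by
analyzing the resolvent. Coeuret \cite{Coeuret} obtained local limit theorems
with generalized Gaussian remainders by this method. Coulombel and Faye
\cite{CF24} later returned to the Fourier integral and deformed the contour
separately near each maximum. Alves, Randles and Valdovinos \cite{ARV} carried
that argument to $\bbz^d$. All of these papers reach situations that are not
considered here.

\subsection{What is borrowed and what is simpler}

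Formula \eqref{inv} is the contour shift of \cite{RSC17}, read as ordinary
Fourier inversion for an exponentially weighted function. Such weights go back
to Cram\'er \cite{Cramer} for random walks, and Davies \cite{Davies} used them
for elliptic operators of higher order. The statement of Proposition \ref{key}
is contained in \cite[(3.5)]{DSC}. Restricting $x/n$ to a bounded range is a
device also used in \cite{CF22,CF24}. The argument for \eqref{llt} is the
textbook proof of the local limit theorem for lattice random walks.

The simplification is inequality \eqref{mvi}, which we have not found in these
papers. A proof that starts from $\log\hphi$ has three tasks before it can
integrate. It must bound $\Re(\gamma z^\nu)$ from below off the real axis, as
in \cite[Lemma 2]{CF24}. It must absorb the remainder of the expansion on a
small complex neighborhood of $0$. Finally, it must deal separately with the
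frequencies outside that neighborhood, where the logarithm may not exist; in
example \eqref{ex0}, $\hphi(\pi)=0$. Inequality \eqref{mvi} removes all three.
The assumptions $|\hphi|<1$ and $\Re\gamma>0$ enter the upper bound only through
the one-variable estimate \eqref{axis}, and the passage to complex frequencies
uses only the order of vanishing of $P'$. With no small neighborhood to stay
in, one explicit choice of $v$ serves for every $x$ in the support of $\phin$.

\end{document}
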